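# Embeddability in ℝ³ is robustly NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a linear-size reduction from 3-SAT to the embeddability of 2-complexes, and of triangulated 3-manifolds, in ℝ³. Under the Exponential Time Hypothesis, these problems therefore cannot be solved in time $2^{o(n)}$. The same holds with ℝ³ replaced by any 3-manifold with finitely generated fundamental group. It is even NP-hard to distinguish complexes that embed in ℝ³ from complexes that, after any $\varepsilon n$ simplices are deleted, embed in no 3-manifold of Heegaard genus at most $\varepsilon n$. Finally, embeddability stays NP-hard for cusped hyperbolic 3-manifolds given by triangulations of bounded treewidth. The reductions encode equations in Seifert matrices and enforce them by splicing.

## 1 Introduction

For $k=2,3$, let $\mathrm{Embed}_{k\to3}$ be the problem of deciding whether a finite $k$-dimensional simplicial complex has a piecewise-linear embedding in ℝ³. Its complexity was raised by Matoušek, Tancer and Wagner [12], and it was proved decidable by Matoušek, Sedgwick, Tancer and Wagner [11]. For 3-manifolds bounded by tori, where the task is to recognize link complements, de Mesmay and Tancer [6] recently gave a doubly exponential algorithm.

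The known lower bound is due to de Mesmay, Rieck, Sedgwick and Tancer [5]. They proved that both problems are NP-hard, already for 3-manifolds bounded by tori. They extended this to embeddings in any fixed closed, orientable, irreducible and atoroidal 3-manifold. Their reduction has quadratic size, so under the Exponential Time Hypothesis (ETH) it excludes running time $2^{o(\sqrt n)}$. Here and below, the *size* $n$ of a complex is its number of simplices.

This leaves room for subexponential algorithms, for approximation algorithms, and for easier ambient manifolds. It also leaves room for efficient algorithms on triangulations of bounded treewidth, which exist for many problems on 3-manifolds [3].

**Our results.** We rule out these four possibilities, under the usual complexity assumptions. A *target* is a nonempty connected 3-manifold with finitely generated fundamental group. It may be noncompact, nonorientable or reducible, and it may have boundary. Its *rank* is the least number of generators of its fundamental group.

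**Theorem 1.1.** *For every target $N$, deciding whether a 2-complex embeds in $N$ is NP-hard. Unless ETH fails, it cannot be done in time $2^{o(n)}$. The same holds when the input is a triangulated 3-manifold.*

The second result shows that embeddability cannot be decided even approximately. Deleting a simplex means removing it together with all simplices that contain it.

**Theorem 1.2.** *There is an $\varepsilon>0$ such that, given a 2-complex or a triangulated 3-manifold $K$ of size $n$, it is NP-hard to distinguish between the following cases:*

1. *$K$ embeds in ℝ³;*
2. *no complex obtained from $K$ by deleting at most $\varepsilon n$ simplices embeds in any target of rank at most $\varepsilon n$.*

The rank of a closed 3-manifold is at most its Heegaard genus, so this implies the statement in the abstract. Both bounds $\varepsilon n$ have the largest possible order. Indeed, a complex that embeds in some 3-manifold embeds in one of rank at most $n$, made from its regular neighborhood.

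A complex has *bandwidth* at most $w$ if its vertices can be numbered so that the ends of each edge differ by at most $w$. Bounded bandwidth implies bounded vertex degrees. It also implies bounded pathwidth and treewidth, for the 1-skeleton and for the dual graph.

**Theorem 1.3.** *There is a constant $w$ such that, for every target $N$, embeddability in $N$ is NP-hard for triangulated 3-manifolds of bandwidth at most $w$ whose boundary consists of tori and whose interior is hyperbolic of finite volume. Unless ETH fails, this case cannot be solved in time $2^{o(n/\log n)}$. Both statements also hold for 2-complexes of bandwidth at most $w$.*

The hardness does not depend on having many boundary components either.

**Proposition 1.4.** *For $N=\mathbb R^3$, Theorem 1.1 holds for triangulated 3-manifolds with connected boundary.*

Finite generation cannot be dropped from Theorem 1.1. If $N$ is the infinite connected sum of all closed orientable 3-manifolds, then a compact connected 3-manifold with nonempty boundary embeds in $N$ exactly when it is orientable. We prove only lower bounds. In particular, we do not obtain a matching $2^{O(n)}$ algorithm.

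**Outline and techniques.** From [5] we keep two ideas: truth values are Dehn fillings of unknots, and a trivial filling releases a Borromean gadget. We exclude unintended embeddings in a different way. We splice a knot exterior along the boundary of a Seifert surface, which forces that boundary to be unknotted in every embedding in $S^3$. The Seifert matrix must then satisfy equations of our choice. This obstruction is local, so the space between the gadgets need not be triangulated, and the obstruction survives damage elsewhere.

Section 3 describes the reduction and Sections 4–6 analyze it. Section 7 proves Theorems 1.1 and 1.2. Section 8 proves Theorem 1.3, using cancellation in a long 2-bridge knot to simulate a stack. The idea that a few stacks can check a nondeterministic computation is classical [2]. Null-homotopic hyperbolic knots are used there in the manner of Boileau and Wang [1]. Section 9 proves Proposition 1.4.

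## 2 Preliminaries

Everything is piecewise linear, and $\nu(\cdot)$ denotes a regular neighborhood. We refer to Rolfsen [14] for Dehn surgery, Seifert matrices and 2-bridge knots.

### 2.1 Submanifolds of a target

Embedded complexes are assumed to lie in the interior of the target. An orientable submanifold of a nonorientable target of rank $r$ lifts to the orientation cover, which has rank at most $2r$.

Let $M'$ be a compact 3-dimensional submanifold of a target $N$. A component of $\partial M'$ is *capped* if it is the entire frontier of a component of $\overline{N\setminus M'}$, called its *cap*.

**Lemma 2.1.** *If $M'$ has $c\ge1$ components and $N$ has rank $r$, then at most $2(r+c-1)$ components of $\partial M'$ are not capped.*

*Proof.* Form the connected graph whose vertices are the components of $M'$ and of $\overline{N\setminus M'}$, with an edge for each component of $\partial M'$. Its fundamental group is a quotient of $\pi_1(N)$, so its first Betti number is at most $r$. If the complementary components have degrees $d_i$, this says $\sum(d_i-1)\le r+c-1$. The number of uncapped components is $\sum_{d_i\ge2}d_i\le2\sum(d_i-1)$. ∎

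### 2.2 Plumbings

In an oriented 3-manifold, disjoint rationally null-homologous curves $\alpha,\beta$ have a symmetric rational linking number $\operatorname{lk}(\alpha,\beta)$. It is the intersection number of $\beta$ with a rational 2-chain bounded by $\alpha$. An oriented surface whose curves are all rationally null-homologous thus has a Seifert matrix $(\operatorname{lk}(\alpha_i,\alpha_j^+))$.

For $a=(a_1,\dots,a_k)\in\mathbb Q^k$ with $k$ even, let $V(a)$ be the matrix with diagonal $a$, with ones just above the diagonal, and with zeros elsewhere.

For integral $a$, let $F(a)\subset S^3$ be the standard surface made of $k$ unknotted annuli plumbed in a row, the $i$-th having $a_i$ full twists [9]. It has Seifert matrix $V(a)$ in the basis of suitably oriented cores. Its boundary is a knot of bridge number at most two. Each annulus has a *twist region*, away from the plumbing squares. Adding a positive full twist there increases $a_i$ by one.

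Put $\Delta_a(t)=\det(V(a)-tV(a)^T)$ and $z=t^{-1/2}-t^{1/2}$. Expanding the determinant gives $\Delta_a(t)=t^{k/2}\nabla_a(z)$, where $\nabla_a$ is the upper left entry of
$$A(a_1)\cdots A(a_k),\qquad A(p)=\begin{pmatrix}pz&1\\1&0\end{pmatrix}.$$
Note that $\nabla_a(0)=1$. We call $a$ *null* if $\nabla_a$ is constant.

**Lemma 2.2.**

1. *A pair $(p,q)$ is null if and only if $pq=0$.*
2. *Replacing consecutive entries $p,0,q$ by the single entry $p+q$ does not change $\nabla_a$.*
3. *A nonempty sequence without zero entries is not null.*
4. *If $a$ is not null, then $\Delta_a$ has a root in $\mathbb C\setminus\{0,1\}$.*
5. *If $a$ is integral and null, then $\partial F(a)$ is the unknot.*

*Proof.* Items 1 and 2 follow from $\nabla_{(p,q)}=1+pqz^2$ and $A(p)A(0)A(q)=A(p+q)$. For item 3, the coefficient of $z^k$ is $a_1\cdots a_k$. In item 4, $\Delta_a$ is not a monomial and $\Delta_a(1)=1$. In item 5, the knot has determinant one, so it is trivial by the classification of 2-bridge knots. ∎

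### 2.3 Splicing

Let $E$ be the exterior of the figure-eight knot. It is the mapping torus of a homeomorphism $h$ of a once-punctured torus $G$, fixing $\partial G$ pointwise. The curve $\partial G$ is its longitude, and the orbit of a point of $\partial G$ is its meridian. As $E$ is hyperbolic, $\pi_1(\partial E)$ is malnormal in $\pi_1(E)$; see [4].

Let $J$ be a knot bounding an oriented surface $F$. To *splice along $J$* is to replace $\nu(J)$ by $E$. The meridian of $J$ is glued to the longitude of $E$, and the longitude $F\cap\partial\nu(J)$ is glued to the meridian of $E$. We use two properties of this operation.

- **(S1)** Suppose that $F$ lies in a ball and $J$ bounds a disk in that ball. Splicing then replaces a neighborhood of the disk by a punctured copy of the meridional filling of $E$, which is again a ball. So the manifold does not change.
- **(S2)** A 2-chain meeting $\nu(J)$ in meridian disks becomes a chain in the spliced manifold when these disks are replaced by copies of $G$. Its boundary is unchanged, and so are its intersections with curves outside $\nu(J)$. Hence splicing preserves null-homologies and linking numbers of such curves.

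### 2.4 Accessibility and hyperbolicity

We need the following case of a theorem of Weidmann [17, Theorem 1].

**Theorem 2.3.** *Let a group of rank $r$ be the fundamental group of a minimal graph of groups with at least one edge and no vertex of valence two. Suppose that every segment of length three in the Bass–Serre tree has trivial pointwise stabilizer. Then the graph has at most $5(r-1)$ edges.*

A compact connected orientable 3-manifold with nonempty boundary is *excellent* if it is irreducible, boundary irreducible and not a ball, and every properly embedded connected incompressible surface of Euler characteristic zero in it is boundary parallel. If its boundary consists of tori, its interior is then hyperbolic of finite volume [15]. The following statements are due to Myers [13, Theorem 1.1 and Lemma 2.1].

**Theorem 2.4.** *Let $W$ be a compact connected orientable 3-manifold with nonempty boundary.*

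1. *If $\partial W$ contains no sphere, then every knot in $W$ is homotopic to a knot with excellent exterior.*
2. *Let $W'$ be obtained by cutting $W$ along a properly embedded two-sided surface whose components have negative Euler characteristic. Suppose that every component of $W'$ is excellent. Suppose also that the two copies of the surface, and the closure of their complement in $\partial W'$, are incompressible in $W'$. Then $W$ is excellent.*

### 2.5 NP-hardness

A *formula* is a CNF formula with at most three literals per clause, in which every variable occurs at most five times. We write $m$ for its number of clauses, and $\operatorname{unsat}(\Phi)$ for the least number of clauses violated by a truth assignment.

Satisfiability of such formulas is NP-hard, by a linear reduction from 3-SAT [16]. Under ETH it cannot be decided in time $2^{o(m)}$ [10]. By the PCP theorem, there is a $\delta>0$ for which it is NP-hard to distinguish $\operatorname{unsat}(\Phi)=0$ from $\operatorname{unsat}(\Phi)\ge\delta m$; see [7, Proposition 2.1.2].

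## 3 The reduction

**Warm-up.** Take the punctured torus $F=F(0,0)$, and drill out small circles $\kappa_x$ and $\kappa_y$ around its two bands. Together with $\partial F$, these circles form the Borromean rings. Now splice along $\partial F$.

Consider any embedding of the result in $S^3$. By Alexander's theorem, the complement of $E$ is a solid torus. The curve $F\cap\partial E$ is null-homologous in this solid torus, so it bounds a meridian disk. Thus $F$ has become a Seifert surface of an unknot.

If the embedding adds $x$ and $y$ full twists to the two bands, Lemma 2.2 forces $xy=0$. Conversely, filling one of the circles trivially makes $\partial F$ bound a disk, and the splice disappears. So this gadget expresses the equation $xy=0$.

**Tests.** A *test* is a sequence of affine forms in some *unknowns*. It *passes* under a rational assignment if the resulting sequence of numbers is null, and it *fails* otherwise. We use three kinds, each with distinct unknowns:

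- the *product test* $(x,y)$, which passes exactly when $xy=0$;
- the *sum test* $(x_1+\dots+x_k-1,\ 1)$ with $k\le3$, which passes exactly when $x_1+\dots+x_k=1$;
- the *stack test* $(1,x_1,1,x_2,\dots,1,x_k,\ 0,\ y_k-1,-1,\dots,y_1-1,-1,\ 1)$.

Stack tests are needed only in Section 8.

**Lemma 3.1.** *The stack test passes if and only if $x_i+y_i=1$ for all $i$.*

*Proof.* We use induction on $k$. For $k=0$ the sequence is $(0,1)$, which is null. For $k\ge1$, apply Lemma 2.2(2) to the central zero. This produces consecutive entries $1,e,-1$ with $e=x_k+y_k-1$.

If $e=0$, a second application gives the stack test for $k-1$.

If $e\ne0$, every zero to the left of $e$ lies between two positive entries, and every zero to its right lies between two negative entries. Removing zeros by Lemma 2.2(2) preserves this property. We end with a nonempty sequence without zeros, which is not null. ∎

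A *system* is a finite set of unknowns and tests such that each unknown occurs in at most one test that is not a product test. An unknown may occur in no test.

**The system of a formula.** Given $\Phi$, take an unknown $u_\ell$ for each literal $\ell$. Take also an unknown $w_o$ for each occurrence $o$ of a literal $\ell(o)$ in a clause. The system $\mathcal S(\Phi)$ consists of the sum and product tests for the equations
$$u_v+u_{\neg v}=1,\qquad \sum_{o\in C}w_o=1,\qquad u_{\neg\ell(o)}\,w_o=0, \tag{1}$$
one for each variable $v$, clause $C$ and occurrence $o$, respectively.

**Lemma 3.2.** *If $\Phi$ is satisfiable, then (1) has a solution with values $0$ and $1$. If an assignment with values in some field violates at most $d$ equations of (1), then $\operatorname{unsat}(\Phi)\le5d$.*

*Proof.* Given a satisfying assignment, put $u_\ell=1$ for the true literals and $w_o=1$ for one true occurrence in each clause. Put all other unknowns equal to zero.

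Conversely, declare $v$ true when $u_v\ne0$. Suppose that the equations of a clause, of its occurrences and of its variables all hold. Then $w_o\ne0$ for some occurrence $o$ in the clause. Hence $u_{\neg\ell(o)}=0$ and $u_{\ell(o)}=1$, so $\ell(o)$ is true. Each equation is needed for at most five clauses. ∎

**Layouts.** A *layout* of a system consists of the following objects in $S^3$:

- pairwise disjoint balls $B_\tau$, one for each test $\tau$;
- a copy $F_\tau\subset\operatorname{int}B_\tau$ of $F(c)$, where $c$ is the sequence of constant terms of $\tau$;
- pairwise disjoint disks $D_x$, one for each unknown.

They must satisfy two conditions.

- **(L1)** $D_x$ meets $B_\tau$ only if $x$ occurs in $\tau$. If $x$ occurs in the $i$-th entry, then $D_x$ meets $F_\tau$ transversally in one arc. This arc lies in the interior of $D_x$ and crosses the $i$-th annulus in its twist region.
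- **(L2)** If $\tau=(x,y)$ is a product test, the core of the annulus of $x$ bounds a disk in $B_\tau$ that misses $D_y$ and meets $F_\tau$ only in that core. The same holds with $x$ and $y$ exchanged.

Layouts exist. Surround each required arc by a small disk, extend this disk by a narrow strip to $\partial B_\tau$, and join the strips belonging to the same unknown outside the balls. For (L2), view $F(0,0)$ as a neighborhood of a meridian and a longitude of a standard torus. These curves bound disks on opposite sides of the torus, and each strip can be led around the disk it has to avoid.

**The 3-manifold.** Put $J_\tau=\partial F_\tau$ and $\kappa_x=\partial D_x$. Let $M$ be obtained from $S^3$ by drilling out every $\kappa_x$ and splicing along every $J_\tau$.

**Notation 3.3.** The copy of $E$ replacing $\nu(J_\tau)$ is $E_\tau$. The boundary torus of $\nu(\kappa_x)$ is $T_x$, with meridian $\mu_x$ and longitude $\lambda_x$. By (S2), $D_x$ gives a surface $\widehat D_x\subset M$ bounded by $\lambda_x$. We orient so that $\widehat D_x\cdot\mu_x=1$. The part of $M$ that comes from a region $B\subset S^3$ is $\widehat B$.

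## 4 $\Phi$ satisfiable $\Rightarrow$ $M$ embeds in $S^3$

**Proposition 4.1.** *If all tests of a system pass under an assignment $f$ with values in $\{0,1\}$, then $M$ embeds in $S^3$, for every layout.*

*Proof.* Fill $T_x$ with slope $1/0$ if $f(x)=0$, which erases $\kappa_x$. Fill it with slope $-1$ if $f(x)=1$. We show that the result is $S^3$.

Let $\tau=(x,y)$ be a product test, say with $f(x)=0$. Compress $F_\tau$ along the disk that (L2) provides for the annulus of $x$. This gives a disk in $B_\tau$ bounded by $J_\tau$ and disjoint from $\kappa_y$. Since $\kappa_x$ has been erased, the disk misses all other remaining curves. By (S1) we can omit the splice along $J_\tau$. We discard all product tests in this way.

Each $D_x$ now meets the remaining surfaces in at most one arc. If $f(x)=1$, a Rolfsen twist along $D_x$ removes $\kappa_x$ and adds one positive full twist to the band passing through $D_x$, if there is one [14, 9.H]. After these twists, each remaining surface is a copy of $F(\tau(f))$, and these surfaces lie in disjoint balls. By Lemma 2.2(5) their boundaries form an unlink. By (S1), splicing along them gives $S^3$. ∎

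Since $M$ has nonempty boundary, it then embeds in ℝ³, and hence in every target.

## 5 $\Phi$ almost satisfiable $\Leftarrow$ $M$ embeds in a target of small rank

We prove the converse for submanifolds of $M$. A compact 3-dimensional submanifold $M'\subset M$ *carries* an unknown $x$ if it contains a neighborhood of $T_x\cup\widehat D_x$ in $M$. It *carries* a test $\tau$ if it contains $\widehat B_\tau$ and carries the unknowns of $\tau$. Tests are *independent* if no two of them share an unknown.

**Proposition 5.1.** *Suppose that $M'$ has $c\ge1$ components and embeds in a target of rank $r$. Then there are a rational assignment $f$ and a set $Z$ of at most $6r+2(c-1)$ unknowns with the following property. Among the tests that are carried by $M'$ and involve no unknown of $Z$, every independent family of tests failing under $f$ has at most $12r$ members.*

The main step is the next proposition, which we prove in Section 6.

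**Proposition 5.2.** *Let $F_1,\dots,F_s$ be disjoint compact connected oriented surfaces, each with one boundary component, in a connected oriented 3-manifold $N^*$. Assume that:*

1. *all curves on these surfaces are rationally null-homologous in $N^*$;*
2. *curves on different surfaces have linking number zero;*
3. *for the Seifert matrix $V_i$ of $F_i$, the polynomial $\det(V_i-tV_i^T)$ has a root $t_i\in\mathbb C\setminus\{0,1\}$.*

*Then splicing along all the knots $\partial F_i$ gives a manifold of rank at least $s/6$.*

*Proof of Proposition 5.1.* Passing to the orientation cover if needed, we assume that $M'$ lies in an oriented target $N$ of rank $\rho\le2r$. By Lemma 2.1, for all but at most $2(\rho+c-1)$ carried unknowns $x$, the torus $T_x$ has a cap $R_x$. Call such an $x$ *good* if
$$[\mu_x]=f(x)\,[\lambda_x]\quad\text{in }H_1(R_x;\mathbb Q) \tag{2}$$
for some rational number $f(x)$, which we then fix.

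We claim that at most $\rho$ of the unknowns with a cap are not good. Let $x$ be one of them. Some class in $H^1(R_x;\mathbb Q)$ takes the value $1$ on $\mu_x$ and $0$ on $\lambda_x$. On $T_x$ it agrees with the class dual to $\widehat D_x$ in $\overline{N\setminus R_x}$. By the Mayer–Vietoris sequence, the two classes are restrictions of one class in $H^1(N;\mathbb Q)$. This class is $1$ on $\mu_x$, and it is $0$ on $\mu_y$ for every other carried $y$. The classes obtained in this way are linearly independent, which proves the claim.

Let $Z$ be the set of carried unknowns that are not good. Then $|Z|\le3\rho+2(c-1)$. Extend $f$ by zero where it is not yet defined.

Take an independent family of failing tests as in the statement. Let $N^*$ be obtained from $N$ by undoing their splices, that is, by replacing each of their pieces $E_\tau$ with $\nu(J_\tau)$. We verify the assumptions of Proposition 5.2 for their surfaces. Below, (S2) is applied only at the splices that remain.

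Write $\operatorname{lk}_0$ for linking numbers in the layout, and put $n_x(\alpha)=D_x\cdot\alpha$. Let $\alpha$ be a core of $F_\tau$, for $\tau$ in the family. It bounds a surface in $B_\tau$. Removing from this surface its meridian disks in the solid tori $\nu(\kappa_x)$ gives a homology from $\alpha$ to $\sum_x n_x(\alpha)\mu_x$. Only unknowns of $\tau$ appear in this sum, and these are good.

By (2), $\mu_x$ bounds the sum of $f(x)\widehat D_x$ and a rational chain in $R_x$. Hence $\alpha$ is rationally null-homologous in $N^*$. Let $\beta$ be a push-off of a core of any surface in the family. Intersecting $\beta$ with the chain just built gives
$$\pm\operatorname{lk}(\alpha,\beta)=\operatorname{lk}_0(\alpha,\beta)+\sum_x f(x)\,n_x(\alpha)\,n_x(\beta). \tag{3}$$
The sign records whether the component of $M'$ containing $\beta$ is embedded with its orientation preserved.

By (L1), $n_x$ is $\pm1$ on the core of the entry containing $x$, and $0$ on the other cores of $F_\tau$. So (3) shows that $F_\tau$ has Seifert matrix $\pm V(\tau(f))$. Assumption 3 now follows from Lemma 2.2(4). Different surfaces of the family lie in disjoint balls and share no unknown, so (3) also gives assumption 2.

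Splicing $N^*$ along the family returns $N$. By Proposition 5.2, the family has at most $6\rho\le12r$ members. ∎

## 6 Failed tests force large rank

This section proves Proposition 5.2. We first bound the rank of the link exterior.

**Lemma 6.1.** *Under the assumptions of Proposition 5.2, with $s\ge1$, the exterior $Y$ of $\partial F_1\cup\dots\cup\partial F_s$ in $N^*$ has rank at least $2s$.*

*Proof.* Let $\chi\colon\pi_1(Y)\to\mathbb C^*$ be the character $\gamma\mapsto\prod_i t_i^{F_i\cdot\gamma}$. It is nontrivial. Let $Y^\circ$ be $Y$ cut along the surfaces, which is connected. With complex coefficients, the Mayer–Vietoris sequence reads
$$\bigoplus_iH_1(F_i)\xrightarrow{\ \theta\ }H_1(Y^\circ)\to H_1(Y;\mathbb C_\chi)\to\bigoplus_iH_0(F_i)\to H_0(Y^\circ),$$
where $\theta(\alpha)=\alpha^+-t_i\alpha^-$ for $\alpha\in H_1(F_i)$. The last map has kernel of dimension at least $s-1$.

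Present each $F_i$ as a disk with bands. For each band core, choose a rational 2-chain that it bounds in $N^*$. Intersection with these chains defines a map $L\colon H_1(Y^\circ)\to\mathbb C^b$, where $b$ is the total number of bands. Small circles around the bands show that $L$ is onto.

By assumption 2, $L\theta$ is block diagonal, with blocks $V_i-t_iV_i^T$. Every block is singular. Hence $\dim\operatorname{coker}\theta\ge\dim\operatorname{coker}L\theta\ge s$, and so
$$\dim H_1(Y;\mathbb C_\chi)\ge2s-1.$$

If $\pi_1(Y)$ has $g$ generators, this homology can be computed from a presentation complex with one vertex and $g$ edges. Its first boundary map is nonzero, because $\chi$ is nontrivial. So the dimension is at most $g-1$, and $g\ge2s$. ∎

*Proof of Proposition 5.2.* Let $N=Y\cup E_1\cup\dots\cup E_s$ be the spliced manifold, and suppose that it has finite rank $r$.

If some torus $\partial E_i$ is not $\pi_1$-injective in $Y$, the loop theorem gives a compressing disk for it. Compressing yields a sphere that splits off a solid torus, with boundary $\partial E_i$, as a connected summand of $Y$. Repeating this in the other summand, we write
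$$Y=Y_0\ \#\ (s_2\text{ solid tori}),$$
where the remaining $s_1=s-s_2$ tori are $\pi_1$-injective in $Y_0$. Let $N_0$ be the union of $Y_0$ and the corresponding $s_1$ copies of $E$. It is a connected summand of $N$, so its rank is at most $r$.

*We claim that $s_1\le5r$.* If $s_1\in\{1,2\}$, then $\pi_1(N_0)$ is nontrivial, so $r\ge1$ and the claim holds. Let $s_1\ge3$. The tori split $\pi_1(N_0)$ as a minimal graph of groups, shaped as a star with center $\pi_1(Y_0)$ and leaves $\pi_1(E_i)$. A segment of length three in the Bass–Serre tree has an interior vertex lying over a leaf. By malnormality, two distinct edges at such a vertex have trivial common stabilizer. So Theorem 2.3 gives the claim.

*We claim that $s_2\le r$.* Remove the other $s_2$ copies of $E$ from $N$. This leaves the connected sum of $N_0$ with $s_2$ solid tori, which has rank at most $r+s_2$. It is also the exterior of $s_2$ of our knots, in the manifold obtained from $N^*$ by splicing along the other $s_1$. By (S2), the assumptions of Lemma 6.1 hold there if $s_2\ge1$. Thus $2s_2\le r+s_2$.

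The two claims give $s\le6r$. ∎

## 7 Triangulating with linearly many tetrahedra

We now build a layout of $\mathcal S(\Phi)$ inside a handlebody, and triangulate only the part of $M$ in that handlebody.

For each test take its ball $B_\tau$, containing $F_\tau$ and the small disks with strips running to $\partial B_\tau$. For each unknown $x$ take a further ball $B_x$. Whenever $x$ occurs in $\tau$, glue $B_x$ to $B_\tau$ along a disk surrounding the end of the strip of $x$. Inside $B_x$, join these strips to form the disk $D_x$. Finally, glue the balls $B_x$ to each other in a chain along additional disks, so that the union is connected.

All gluing disks are disjoint and all gluings respect orientations. The union is therefore an orientable handlebody $X$. Any orientation-preserving embedding of $X$ in $S^3$ gives a layout. We put $M_\Phi=\widehat X\subset M$. This manifold does not depend on the embedding of $X$, which we never compute.

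The manifold $M_\Phi$ is a union of $O(m)$ connected *blocks* $\widehat B_\tau$ and $\widehat B_x$, glued along disks and twice-punctured disks. Each unknown occurs in at most six tests, so the blocks, with their gluing surfaces marked, come from a fixed finite list. Triangulate the two kinds of gluing surface once. Extend these triangulations once over each block in the list, finely enough that all gluings produce simplicial complexes. Lastly, attach a collar of triangulated prisms to the boundary, so that no tetrahedron of a block touches the boundary.

In polynomial time, this gives a triangulation of $M_\Phi$ of size $O(m)$ with bounded vertex degrees. Let $K_\Phi$ be its 2-skeleton. The next lemma recovers a manifold from a 2-skeleton.

**Lemma 7.1.** *Let $K'$ be a subcomplex of the 2-skeleton of a connected triangulated 3-manifold $W$ with nonempty boundary. Call a tetrahedron* intact *if it misses $\partial W$ and all triangles meeting it belong to $K'$. If $K'$ embeds in a target $N$ of rank $r$, then the union of the intact tetrahedra embeds in a target of rank at most $r$.*

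*Proof.* Let $\sigma$ be intact. The simplices of $W$ cut the sphere $\partial\nu(\sigma)$ into cells, and $K'$ meets this sphere in the 1-skeleton of that cell decomposition. This graph is connected. Hence a regular neighborhood of $\partial\sigma$ in $K'$ stays connected when $\partial\sigma$ is removed.

The sphere $\partial\sigma$ is two-sided in $N$, so the rest of $K'$ approaches it from only one side. On the other side lies a component of $\nu(K')\setminus K'$ of the form $\partial\sigma\times(0,1]$. Its closure meets $K'$ exactly in $\partial\sigma$, so different tetrahedra give different components.

Cut $N$ along the disjoint spheres $\partial\sigma\times\{1/2\}$ and cap off with balls. Each $\partial\sigma$ now bounds a ball whose interior misses $K'$ and the other such balls. So the embedding extends over the intact tetrahedra.

The free product of the fundamental groups of the resulting components is a free factor of $\pi_1(N)$. Their connected sum, taken away from the embedded complex, is the required target. ∎

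**Proposition 7.2.** *There is a constant $C$ with the following property. If $\Phi$ is satisfiable, then $M_\Phi$ embeds in ℝ³. If $K_\Phi$ embeds in a target of rank $r$ after $d$ simplices are deleted, then $\operatorname{unsat}(\Phi)\le C(r+d)$.*

*Proof.* The first statement follows from Lemma 3.2 and Proposition 4.1.

For the second, let $M'$ be the union of the blocks whose tetrahedra are all intact. Degrees are bounded, so only $O(d)$ blocks are missing. If $M'$ is empty, then $m=O(d)$ and we are done. Otherwise, since each block has boundedly many neighbors, $M'$ is a submanifold with $1+O(d)$ components that carries all but $O(d)$ tests. By Lemma 7.1 it embeds in a target of rank at most $r$.

Apply Proposition 5.1. The unknowns of $Z$ occur in $O(r+d)$ tests. Each test shares unknowns with boundedly many others, so only $O(r)$ of the remaining carried tests fail. Thus $f$ violates $O(r+d)$ equations of (1), and Lemma 3.2 finishes the proof. ∎

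*Proof of Theorem 1.1.* Let $N$ have rank $r$. Let $\Psi$ be the conjunction of $\lfloor Cr\rfloor+1$ copies of $\Phi$ on disjoint sets of variables.

If $\Phi$ is satisfiable, then $M_\Psi$ and $K_\Psi$ embed in ℝ³, hence in $N$. Otherwise $\operatorname{unsat}(\Psi)>Cr$, and by Proposition 7.2 neither embeds in $N$. Both have size $O(m)$, which gives the NP-hardness and the ETH bound. ∎

*Proof of Theorem 1.2.* Let $C'm$ bound the size of $M_\Phi$, and choose $\varepsilon>0$ with $2CC'\varepsilon<\delta$. By Proposition 7.2, both $M_\Phi$ and $K_\Phi$ are in case 1 when $\Phi$ is satisfiable, and in case 2 when $\operatorname{unsat}(\Phi)\ge\delta m$. ∎

## 8 Proof of Theorem 1.3

The product tests of (1) connect variables to clauses in an arbitrary pattern. We route these connections through stacks.

### 8.1 Sorting the occurrences

Given a list of items, each marked with a bit, a *pass* outputs the items marked $0$ in reverse order, followed by the items marked $1$ in reverse order.

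**Lemma 8.1.** *Any ordering of at most $2^s$ items can be turned into any other by $s$ passes. The marks can be computed in polynomial time.*

*Proof.* Give the items distinct strings in $\{0,1\}^s$, and use the $j$-th bits as the marks of pass $j$. Consider two items. The last pass in which their marks differ determines their relative order, and each later pass reverses it. So the final order is induced by a fixed linear order on the strings, independently of the initial list. Assign the strings so that this is the desired order. ∎

Let $L_0$ list the occurrences of $\Phi$ grouped by variable, and let $L_s$ list them grouped by clause. Join them by passes $L_0,L_1,\dots,L_s$, where $1\le s=O(\log m)$.

We define a system $\mathcal S'(\Phi)$. It has the unknowns and sum tests of $\mathcal S(\Phi)$, and new unknowns $x_{o,j},y_{o,j}$ for $1\le j\le s$. The product test of each occurrence $o$ is replaced by the product tests
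$$(u_{\neg\ell(o)},x_{o,1}),\qquad(y_{o,j},x_{o,j+1})\ \ (1\le j<s),\qquad(y_{o,s},w_o).$$
For each pass $j$ and each bit $e$, let $o_1,\dots,o_k$ be the items marked $e$, in the order of $L_{j-1}$. If $k\geq1$, add the stack test with $x_i=x_{o_i,j}$ and $y_i=y_{o_i,j}$. By Lemma 3.1, the stack tests together say that $x_{o,j}+y_{o,j}=1$ for all $o$ and $j$.

A solution of (1) in $\{0,1\}$ extends to one of $\mathcal S'(\Phi)$, by putting $y_{o,j}=u_{\neg\ell(o)}$ and $x_{o,j}=1-y_{o,j}$.

Conversely, suppose that all tests of $\mathcal S'(\Phi)$ pass under a rational assignment, and that $u_{\neg\ell(o)}\ne0$. Then successively $x_{o,1}=0$, $y_{o,1}=1$, $x_{o,2}=0$, and so on, until $w_o=0$. So (1) holds, and $\Phi$ is satisfiable.

We group the unknowns into a sequence of *steps*, arranged in phases.

- Phase $0$ has one step for each variable $v$, in the order of $L_0$. It contains $u_v$, $u_{\neg v}$ and the $x_{o,1}$ for the occurrences $o$ of that variable.
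- Phase $j$, for $0<j<s$, has one step $\{y_{o,j},x_{o,j+1}\}$ for each $o$, in the order of $L_j$.
- Phase $s$ has one step for each clause, in the order of $L_s$. It contains $y_{o,s}$ and $w_o$ for the occurrences in that clause.

Each step has at most seven unknowns, and each sum or product test lies within one step. A stack test of pass $j$ lies in phases $j-1$ and $j$, and its unknowns appear along it in the order of their steps. Assign it the *track* $(j\bmod2,\,e)$. There are four tracks, and stack tests on the same track occupy disjoint intervals of steps.

Let $N$ have rank $r$. We concatenate $40r+1$ copies of this system, with disjoint unknowns. The total number of steps is $q=O(m\log m)$.

### 8.2 A layout of bounded width

Write $S^3$ as $S^2\times[0,q]$ with two balls attached. Step $i$ is given the *slab* $S^2\times[i-1,i]$, and the two balls are added to the first and last slabs. Fix four disjoint disks in $S^2$, one for each track.

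The ball of a stack test is the product of the disk of its track with an interval. The interval runs from inside the first slab of the test to inside its last slab. We lay the plumbing along this ball, placing each annulus that has an unknown in the slab of that unknown.

Consecutive annuli with unknowns are separated by one annulus with a constant entry. We stretch this annulus across any intervening slabs and put its twist, if any, in the first slab that it meets. Then the surface crosses each relevant level sphere $S^2\times\{i\}$ in two fixed arcs.

The ball of every other test, and every disk $D_x$, is placed in the interior of the slab of its step. For each $0<i<q$ we also add two unknowns that occur in no test. Their disks are small, and each crosses $S^2\times\{i\}$ in a fixed arc away from the tracks.

The contents of a slab are now specified by a bounded amount of data: the unknowns and tests of its step, and the oriented pieces of at most four plumbings. We fix one model for each value of these data.

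The splices can also be made slab by slab. Trivialize $\nu(J_\tau)$ as $J_\tau\times D^2$ using $F_\tau$, so that the level spheres meet it in standard meridian disks. Replace $D^2$ by $G$, and insert the monodromy $h$ once, in the first slab of $\tau$. By Section 2.3, this is the splice along $J_\tau$.

Hence $M=W_1\cup\dots\cup W_q$, where the connected blocks $W_i$ and their gluing maps come from a finite list that is independent of $\Phi$ and $N$. The surface $\Sigma_i=W_i\cap W_{i+1}$ is a four-holed sphere in which at most sixteen disks have been replaced by copies of $G$. It has negative Euler characteristic. No block has a sphere in its boundary.

### 8.3 Making the manifold hyperbolic

By Theorem 2.4(1), each $W_i$ contains a knot $\gamma_i$ that is null-homotopic in $W_i$ and has excellent exterior there. We choose one such knot for each block in the finite list. Let $H$ be obtained from $M$ by drilling out all the $\gamma_i$.

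The curves $\partial\Sigma_i$ are nonseparating, and so essential, in the boundaries of the drilled blocks. These boundaries are incompressible. Therefore the copies of the $\Sigma_i$, and the annuli and tori complementary to them, are incompressible too. By Theorem 2.4(2), $H$ is excellent. Its boundary consists of tori, so its interior is hyperbolic of finite volume.

Triangulate each drilled block in the list once, compatibly with the gluings, and add a collar as in Section 7. Number the vertices block by block. This gives, in polynomial time, a triangulation of $H$ of size $O(m\log m)$ whose bandwidth is at most an absolute constant $w$. Theorem 1.3 now follows from the next claim.

**Claim 8.2.** *If $\Phi$ is satisfiable, then $H$ embeds in ℝ³. If the 2-skeleton of $H$ embeds in $N$, then $\Phi$ is satisfiable.*

*Proof.* The first statement follows from Proposition 4.1, since $H\subset M$.

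For the second, Lemma 7.1 and the orientation cover give an embedding of $H$ in an orientable target $N_1$ of rank at most $2r$. By Lemma 2.1, all but at most $4r$ of the tori $\partial\nu(\gamma_i)$ are capped. Remove their caps, leaving a connected manifold $U$, and glue back the corresponding solid tori $\nu(\gamma_i)$. Call the result $N_2$.

The map $\pi_1(U)\to\pi_1(N_2)$ is onto. It is trivial on each refilled torus, because $\gamma_i$ is null-homotopic in $W_i\subset N_2$. By van Kampen's theorem it extends to $\pi_1(N_1)$, trivially on the caps. Hence $N_2$ has rank at most $2r$.

The manifold $N_2$ contains the connected manifold $M'$ obtained from $M$ by drilling out at most $4r$ of the knots $\gamma_i$. Apply Proposition 5.1 to $M'\subset N_2$, and consider the $40r+1$ copies of $\mathcal S'(\Phi)$.

- At most $4r$ copies have a drilled knot in one of their blocks. All tests of the other copies are carried by $M'$.
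- At most $12r$ copies contain an unknown of $Z$.
- At most $24r$ of the remaining copies contain a failing test, because tests from different copies are independent.

So in some copy all tests pass, and $\Phi$ is satisfiable. ∎

## 9 Proof of Proposition 1.4

Start from the manifold $M_\Phi$ of Section 7. In each ball $B_x$, drill a tunnel from $T_x$ to $\partial X$. The resulting manifold $M^\circ$ has connected boundary, and it has a triangulation of size $O(m)$ for the same reason as $M_\Phi$. If $\Phi$ is satisfiable, then $M^\circ\subset M_\Phi$ embeds in ℝ³.

Conversely, suppose that $M^\circ$ embeds in $S^3$. We may assume that the embedding preserves orientation. Let $X^\circ$ be $X$ with the circles $\kappa_x$ and the tunnels drilled out, so that $M^\circ$ is obtained from $X^\circ$ by splicing.

For disjoint 1-cycles $\alpha,\beta$ in $X^\circ$ that avoid the splices, let $Q(\alpha,\beta)$ be their linking number in the new embedding minus $\operatorname{lk}_0(\alpha,\beta)$. By (S2), changing $\alpha$ by a boundary in $X^\circ$ changes both linking numbers by the same amount. So $Q$ is a symmetric integral bilinear form on $H_1(X^\circ)$. Put
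$$f(x)=Q(\mu_x,\mu_x)\bmod2.$$

Let $\tau=(a_1,a_2)$ be a test. The $i$-th core of $F_\tau$ is homologous in $X^\circ$ to the sum of $\pm\mu_x$ over the unknowns of $a_i$. So the Seifert matrix of $F_\tau$ in the new embedding is an integral matrix
$$\begin{pmatrix}p_1&l+1\\ l&p_2\end{pmatrix},\qquad p_i\equiv a_i(f)\pmod 2.$$

As in the warm-up, $F_\tau$ is now a Seifert surface of an unknot. Its Alexander polynomial is trivial, so this matrix has determinant zero. Thus $p_1p_2=l(l+1)$ is even. It follows that $f$ solves (1) over the field with two elements. By Lemma 3.2, $\Phi$ is satisfiable. ∎
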